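\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\Sb}{\overline{\mathbb S}}
\newcommand{\A}{\mathcal A}
\newcommand{\BA}{\mathcal{BA}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of positive solutions to Y-systems\\ up to spectral radius two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
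\maketitle

\begin{abstract}
We study solutions to $Y_n(x+is)Y_n(x-is)=\prod_j(1+Y_j(x))^{G_{nj}}$ which are positive on the real axis, for an arbitrary non-negative matrix $G$ of spectral radius $\rho$. For $\rho<2$ we determine exactly which asymptotics are realised by a zero-free solution, and prove uniqueness in an optimal growth class. For irreducible $G$ with $\rho=2$, which includes the affine Dynkin diagrams, existence is decided by the sign of one integral. In both cases we classify all zero-free solutions of finite order by their asymptotics. Allowing zeros, we parametrise all positive solutions of finite order by their zeros and finitely many values. This parametrisation holds if and only if $\rho\le2$.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

A Y-system is a set of functional equations for $N$ analytic functions on a strip. It has many solutions, and in applications one of them is selected by prescribing its zeros and its behaviour at infinity. Hilfiker and Runkel \cite{HR} justified this procedure for zero-free solutions, for a particular class of asymptotics and a class of coupling matrices of spectral radius less than $2$. We find all asymptotics which can be prescribed, extend the theory to spectral radius $2$, and classify the positive solutions of finite order.

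\subsubsection*{Main results}

\begin{notation}~
\begin{itemize}[leftmargin=1em]
\item Throughout, $s>0$ and $G$ is an $N\times N$ matrix with non-negative real entries and spectral radius $\rho$. We call $G$ \textsl{critical} if it is irreducible and $\rho=2$. In that case $v$ and $w$ are positive left and right Perron--Frobenius eigenvectors with $v\cdot w=1$.
\item We write $z=x+iy$ and $\St=\{|y|<s\}$. The space $\A$ consists of the functions which are analytic on $\St$, continuous on $\Sb$ and \textsl{real on $\R$}. Its bounded elements form $\BA$. Estimates on $\Sb$ are uniform in $y$.
\item We put $Th(x)=h(x+is)+h(x-is)$, $t_\pm=\max(\pm t,0)$ and $\ell(t)=\log(1+e^t)$. Scalar functions and inequalities apply to vectors componentwise. The letter $C$ denotes varying constants.
\end{itemize}
\end{notation}

A \textsl{positive solution} to the Y-system is a function $Y\in\A^N$ with $Y>0$ on $\R$ and
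\begin{equation}\label{Y}
Y_n(x+is)Y_n(x-is)=\prod_{j=1}^N\big(1+Y_j(x)\big)^{G_{nj}}\qquad(x\in\R,\ n=1,\dots,N).\tag{Y}
\end{equation}
It is \textsl{regular} if no $Y_n$ has a zero in $\Sb$. For an integer $m\ge1$, let $\mathcal Y_m(G)$ be the set of positive solutions with
\[
\log|Y(z)|\le Ce^{m\pi|x|/s}\quad\text{on }\Sb
\]
for some $C$. A solution has \textsl{finite order} if it lies in some $\mathcal Y_m(G)$.

In \cite{HR}, a function $a\in\A^N$ is called a \textsl{valid asymptotics} if $Ta=Ga$ and if $e^{-a}$ and its derivative are bounded on $\R$. The main theorem there, \cite[Thm.\,1.3]{HR}, assumes that $G$ is irreducible and diagonalisable over $\R$ with $\rho<2$. It provides, for each valid $a$, exactly one regular solution with $\log Y-a\in\BA^N$.

We admit any $a\in\A^N$ and measure it by its \textsl{defect}
\[
\Delta=Ta-Ga_+\ :\ \R\to\R^N .
\]

\begin{theorem}\label{thmA}
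Let $a\in\A^N$ have defect $\Delta$.
\begin{enumerate}
\item Let $\rho<2$. A regular solution with $\log|Y|-\Re a$ bounded on $\Sb$ exists if and only if $\Delta$ is bounded. If $0<\gamma<\pi/2$ and $\rho\le2\cos\gamma$, it is the only regular solution with $\log|Y|-\Re a=o(e^{\gamma|x|/s})$ on $\Sb$. If $a$ is valid, then $\Delta$ is bounded and $\log Y-a\in\BA^N$.
\item Let $G$ be critical, and let $\Delta$ be bounded and integrable. A regular solution with $\log|Y|-\Re a=o(|x|)$ on $\Sb$ exists if and only if
\[
\mathcal I(a):=\int_\R v\cdot(Ta-Ga)\,dx\ >\ 0 ,
\]
and it is then unique.
\end{enumerate}
\end{theorem}

Since $Ta-Ga=\Delta+Ga_-$, the integral is defined in $(-\infty,+\infty]$. The uniqueness class in part i) is optimal. Indeed, if $\rho=2\cos\gamma$ and $u\ge0$ is an eigenvector for $\rho$, then $a=0$ and $a=e^{\gamma z/s}u$ give different solutions, so $o$ cannot be replaced by $O$.

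For solutions of finite order, the possible asymptotics can be listed.

\begin{definition}
A \textsl{growing sum} is a finite sum $b(z)=\sum_kp_k(z)e^{kz}$ which is real on $\R$, where $\Re k>0$ and the $p_k$ are $\mathbb C^N$-valued polynomials. For $I\subseteq\{1,\dots,N\}$, let $G_I$ be $G$ with the columns outside $I$ replaced by zero. An \textsl{end} is a function $a(z)=b(z)+zu$, with $b$ a growing sum and $u\in\R^N$, such that for some $I$ and all large $x$
\[
Ta=G_Ia,\qquad a_n(x)\ge0\ \ (n\in I),\qquad a_n(x)\le0\ \ (n\notin I).
\]
The end is \textsl{non-negative} if one can take $I=\{1,\dots,N\}$.
\end{definition}

The linear term satisfies $G_Iu=2u$, so it vanishes if $\rho<2$. For critical $G$ it can only occur in a non-negative end. Then $u=\alpha w$, and we call $\alpha$ the \textsl{slope}.

\begin{theorem}\label{thmB}
Let $\rho<2$ or let $G$ be critical. For every regular solution $Y$ of finite order there are unique ends $a^{\rm R},a^{\rm L}$ with
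\begin{equation}\label{ends}
\log Y(x)=a^{\rm R}(x)+o(x),\qquad \log Y(-x)=a^{\rm L}(x)+o(x)\qquad(x\to+\infty).
\end{equation}
The map $Y\mapsto(a^{\rm R},a^{\rm L})$ is injective, and its image is as follows.
\begin{enumerate}
\item If $\rho<2$, every pair of ends occurs, and the errors in \eqref{ends} are bounded.
\item If $G$ is critical, the pairs which do not occur are exactly the pairs of non-negative ends whose slopes satisfy $\alpha^{\rm R}+\alpha^{\rm L}\ge0$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}~
\begin{enumerate}
\item For the Yang--Lee system ($N=1$, $G=1$, $s=\pi/3$) the non-zero ends are finite sums $\sum_{k>0}c_ke^{kz}$ of two kinds. Either all $k\equiv\pm1\bmod 6$ and the leading coefficient is positive, or all $k\in\frac32+3\mathbb Z$ and it is negative. The second kind does not come from a valid asymptotics.
\item Let $G$ be critical, for instance the adjacency matrix of an affine Dynkin diagram, and let $r>0$. There is exactly one regular solution of finite order with
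\[
\log Y(x)=\big(r\cosh(2\pi x/s)-\alpha|x|\big)w+o(|x|)
\]
if $\alpha>0$, and none if $\alpha\le0$.
\item For $N=1$, $G=2$, $s=\pi/2$, there is exactly one such solution with $a^{\rm R}=-re^z$ and $a^{\rm L}=\alpha z$, for each $r>0$ and $\alpha\ge0$.
\end{enumerate}
\end{example}

Our third result assumes neither asymptotics nor the absence of zeros. Let $\mathcal D_m$ consist of the multisets $D\subset\St\setminus\R$ which are invariant under complex conjugation, are finite in every bounded set, and satisfy
\[
\sum_{\zeta\in D,\ |\Re\zeta|\le X}\big(s-|\Im\zeta|\big)=O\big(e^{m\pi X/s}\big)\qquad(X\to\infty).
\]

\begin{theorem}\label{thmC}
Let $m$ be odd. The map
\[
\mathcal Y_m(G)\longrightarrow\mathcal D_m^N\times(\R_{>0}^N)^{2m},\qquad
Y\longmapsto\big(\text{zeros of }Y_1,\dots,Y_N;\ Y(x_1),\dots,Y(x_{2m})\big)
\]
is a bijection for every choice of real points $x_1<\dots<x_{2m}$ if and only if $\rho\le2$. If $\rho<2$, it is a bijection for even $m$ too.
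\end{theorem}

The sets $\mathcal Y_m(G)$ increase with $m$, so for $\rho\le2$ this describes every positive solution of finite order. Finally, we return to valid asymptotics and ask what happens to them outside the range of \cite{HR}.

\begin{theorem}\label{thmD}~
\begin{enumerate}
\item If $\rho=2$ and $a$ is valid, no regular solution has $\log|Y|-\Re a=o(|x|)$ on $\Sb$.
\item If $\rho>2$, no regular solution of finite order has all components bounded away from zero on $[0,\infty)$. In particular, if $a$ is valid and grows at most exponentially on $\Sb$, no regular solution has $\log Y-a\in\BA^N$.
\item The growth condition in ii) cannot be omitted. Let $G$ be irreducible, with $\rho>2$ and no other eigenvalue in $[2,\infty)$. Then for some valid $a$ there are uncountably many regular solutions with $\log Y-a\in\BA^N$.
\end{enumerate}
\end{theorem}

\subsubsection*{Background and earlier work}

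Zamolodchikov \cite{Za1} obtained Y-systems from the integral equations of the thermodynamic Bethe ansatz (TBA). Ravanini, Tateo and Valleriani \cite{RTV} studied them on general graphs and showed that a constant positive solution requires $\rho<2$.

The closest earlier work is \cite{HR}. It asks for an extension to spectral radius $2$ (Section 3.5), and expects the non-existence result of \cite{RTV} to persist for exponential asymptotics (Section 5). Theorems~\ref{thmA}\,ii) and \ref{thmD} answer these two questions. Theorem~\ref{thmA}\,i) is the easiest of our results: it uses the weighted supremum norm of \cite{HR} with a different kernel.

An earlier contraction argument is due to Fring, Korff and Schulz \cite{FKS}. It applies to the massive sinh-Gordon equation, whose self-dual point is our case $N=1$, $G=2$, $s=\pi/2$, $a=-r\cosh z$. Wang \cite[App.\,B]{Wa} has recently enlarged the uniqueness class for that equation. The family in Example~\ref{ex}\,iii) is known in the physics literature as the Liouville TBA \cite{Za2,GGM,FG}. Castro-Alvaredo \cite{CA} pointed out that driving terms of higher spin lead to the same ADE Y-system, and suggested that they count its solutions. Theorem~\ref{thmB} is a precise statement of this kind. We do not know of an earlier classification such as Theorem~\ref{thmB} or \ref{thmC}.

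Several of our tools are classical. Monotone iteration for TBA equations goes back to \cite{YY}, and the use of the Schauder--Tychonoff theorem was proposed in \cite{KM}. Sub- and supersolutions under an integral sign condition are familiar from \cite{KW}. The appendix adapts Carleman's formula and Nevanlinna's canonical products for a half-plane, see \cite{Le}.

The key step is to subtract the TBA equation at $2m$ real points, as one does for dispersion relations. The subtraction factor is smaller on $\R$ than on the boundary of the strip, so it improves the Lipschitz constant of the equation. The same device shows that $\log Y_n$ changes sign only finitely often. Near infinity the Y-system is then linear up to a bounded error.

\subsubsection*{Structure of paper}

Section~\ref{secLin} treats linear equations. Theorem~\ref{thmA} is proved in Section~\ref{secAs}, Theorem~\ref{thmC} in Section~\ref{secInt}, and Theorems~\ref{thmB} and \ref{thmD} in Section~\ref{secEnds}. Section~\ref{secOut} describes the limits of the results.

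\section{Solutions to linear difference equations}\label{secLin}

By rescaling $z$ we assume from now on that $s=\pi/2$. For $h\in\A$ we have $Th(x)=2\Re h(x\pm i\pi/2)$. Hence $Y=e^h$ identifies regular solutions with solutions $h\in\A^N$ of
\begin{equation}\label{logY}
Th=G\ell(h).
\end{equation}

We use the following facts from Perron--Frobenius theory \cite[Ch.\,2]{BP}. The spectral radius of a non-negative matrix is an eigenvalue with non-negative left and right eigenvectors, and it does not increase when entries are lowered. For an irreducible matrix it is algebraically simple, the eigenvectors are positive, and it decreases strictly when an entry is lowered. Also, for $\lambda>\rho$ the vector $\omega=(\lambda-G)^{-1}(1,\dots,1)^{\mathsf T}$ satisfies
\begin{equation}\label{omega}
\omega>0,\qquad G\omega\le\lambda\omega .
\end{equation}

\subsection{The standard kernel}

Let $K(z)=1/(2\pi\cosh z)$ and $K\star g(z)=\int_\R K(z-t)g(t)\,dt$. We have
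\[
\int_\R e^{-kx}K(x)\,dx=\frac1{2\cos(\pi k/2)}\qquad(|\Re k|<1).
\]
Call a continuous $g:\R\to\R$ \textsl{tame} if $g=O(e^{\kappa|x|})$ for some $\kappa\in(0,1)$. Then $K\star g$ is analytic on $\St$. The function
\[
2\Re K(x+iy)=\frac{\cosh x\cos y}{\pi(\sinh^2x+\cos^2y)}
\]
is the Poisson kernel of $\St$ for equal data on the two edges. Thus $2\Re K\star g$ extends continuously to $\Sb$ with boundary values $g$. It is bounded, $o(|x|)$ or $O(e^{\kappa|x|})$ on $\Sb$ if $g$ is so on $\R$. For bounded $g$, the inequalities $|\cosh z|\ge\cosh x\cos y$ and $|K'(x)|\le K(x)$ give
\begin{equation}\label{Kb}
|K\star g(z)|\le\frac{\|g\|_\infty}{2\cos y},\qquad |(K\star g)'(x)|\le\tfrac12\|g\|_\infty .
\end{equation}

\begin{lemma}\label{lin}~
\begin{enumerate}
\item Let $h$ be analytic on $\St$ and real on $\R$. If $\Re h$ extends continuously to $\Sb$ with real analytic boundary values, then $h\in\A$.
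\item If $g:\R\to\R$ is bounded and Lipschitz continuous, then $K\star g\in\BA$.
\item Let $p\in\A$, $Tp=0$ and $\int_{-\pi/2}^{\pi/2}(\Re p(x+iy))_+\cos y\,dy=O(e^{L|x|})$ with $L\ge1$. Then $p$ is a real linear combination of the $e^{jz}$ with $j$ odd and $|j|\le L$.
\item Let $f\in\A$ satisfy $\Re f\le Ce^{L|x|}$ for some $L$. If $f|_\R$ and $Tf$ are tame, then $f=K\star Tf$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Near a boundary point, subtract the analytic extension of the boundary values and apply Schwarz reflection.

ii) This is \cite[Prop.\,2.1]{HR} with $N=1$ and $\mathbf C=0$.

iii) By Morera's theorem, $p$ extends to an entire function with $p(z+i\pi)=-p(z)$. So $p=\sum_{j\text{ odd}}c_je^{jz}$ with $c_j\in\R$, and for odd $j>0$
\[
c_je^{jx}+c_{-j}e^{-jx}=\frac2\pi\int_{-\pi/2}^{\pi/2}\Re p(x+iy)\cos jy\,dy .
\]
The case $j=1$ and the identity $|t|=2t_+-t$ give $\int|\Re p|\cos y\,dy=O(e^{L|x|})$. Since $|\cos jy|\le j\cos y$ for odd $j>0$, we get $c_{\pm j}=0$ for $j>L$.

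iv) By i) and iii), $f-K\star Tf$ is a finite combination of the $e^{jz}$ with $j$ odd. It is tame on $\R$, hence zero.
\end{proof}

\subsection{Two Liouville-type statements}

Since $2K$ is an even probability density with exponential decay, the function
\[
\beta=2K\star x_+-x_+
\]
is even and decays exponentially. As a distribution, $\beta''=2K-\delta$.

\begin{lemma}\label{flux}
Let $F:\R\to\R$ be continuous and $o(|x|)$. If $F-2K\star F$ has integrable negative part, then it is integrable and its integral is zero.
\end{lemma}

\begin{proof}
We have $(\beta\star F)''=2K\star F-F$. Hence $(\beta\star F)'$ has limits in $[-\infty,\infty]$ at $\pm\infty$. Both vanish because $\beta\star F=o(|x|)$.
\end{proof}

\begin{lemma}\label{liou}
Let $u:\R\to[0,\infty)^N$ and $d:\R\to[0,1)$ be continuous, with $u\le K\star(d\,Gu)$. Then $u=0$ in each of the following cases:
\begin{enumerate}
\item $\rho\le2$ and $u=o(|x|)$;
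\item $0<\kappa<1$, $\rho\le2\cos(\pi\kappa/2)$ and $u=o(e^{\kappa|x|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $S=\{n:u_n\not\equiv0\}$ is not empty. Let $\tilde v\ge0$ be a left eigenvector of $(G_{nj})_{n,j\in S}$ for its spectral radius, which is at most $\rho$. Then $U=\sum_{n\in S}\tilde v_nu_n$ is not identically zero, and $U\le\rho K\star(dU)$.

In case i) we get $2K\star U-U\ge2K\star((1-d)U)>0$, which contradicts Lemma~\ref{flux} for $F=-U$. In case ii), $U/\cosh\kappa x$ attains a maximum $c>0$. At the point where it does so,
\[
U<2\cos(\pi\kappa/2)\,K\star(c\cosh\kappa x)=c\cosh\kappa x ,
\]
again a contradiction.
\end{proof}

\subsection{The Green's function $\Phi_M$}

For a real square matrix $M$ put $R(k)=(2\cos(\pi k/2)-M)^{-1}$. In every vertical strip, $R$ has finitely many poles and decays exponentially as $|\Im k|\to\infty$. Choose $\varepsilon\in(0,1)$ such that there is no pole with $0<|\Re k|\le\varepsilon$, and define
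\[
\Phi_M(x)=\frac1{2\pi i}\int_{\Re k=\varepsilon}e^{kx}R(k)\,dk .
\]
Convolving under the integral gives
\begin{equation}\label{green}
\Phi_M-K\star M\Phi_M=K .
\end{equation}
For $x\le0$ we have $\Phi_M=O(e^{\varepsilon x})$. For $x\ge0$ we move the contour to $\Re k=-\varepsilon$. Up to $O(e^{-\varepsilon x})$, this leaves the residues on the imaginary axis, which come from the eigenvalues of $M$ in $[2,\infty)$. We need three cases.
\begin{enumerate}[label=(\alph*)]
\item If there is no such eigenvalue, then $\Phi_M$ is integrable.
\item If there is just one, algebraically simple and larger than $2$, then there are two simple poles and $\Phi_M$ is bounded.
\item If $M=G$ is critical, the only such pole is $k=0$, with principal part $-\frac4{\pi^2k^2}wv^{\mathsf T}$. Hence
\[
\Phi_G=-\tfrac4{\pi^2}\,x_+\,wv^{\mathsf T}+\Psi,\qquad\Psi=O(e^{-\varepsilon|x|}).
\]
\end{enumerate}

\begin{lemma}\label{solve}
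Let $G$ be critical, and let $\phi:\R\to\R^N$ be bounded and integrable with $\int v\cdot\phi=0$. Define $J_\phi$ by $J_\phi(0)=0$ and $J_\phi'(x)=\int_{-\infty}^xv\cdot\phi=-\int_x^\infty v\cdot\phi$. Then
\[
f_\phi=\Psi\star\phi-\tfrac4{\pi^2}J_\phi\,w
\]
is continuous and $o(|x|)$. For every $t\in\R$, the function $f=f_\phi+tw$ solves $f=K\star(Gf+\phi)$.
\end{lemma}

\begin{proof}
The term $\Psi\star\phi$ is bounded and continuous, and $J_\phi'\to0$ at $\pm\infty$. By \eqref{green},
\[
\Psi-K\star G\Psi=K-\tfrac4{\pi^2}\beta\,wv^{\mathsf T},
\]
while $J_\phi-2K\star J_\phi=-\beta\star(v\cdot\phi)$. The terms containing $\beta$ cancel, so $f_\phi-K\star Gf_\phi=K\star\phi$. Finally, $K\star Gw=w$.
\end{proof}

\section{Unique solution with prescribed asymptotics}\label{secAs}

Fix $a\in\A^N$ with bounded defect $\Delta$. The TBA equation for $f=\log Y-a$ is
\begin{equation}\label{TBA}
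f=\mathcal F(f):=K\star\Big(G\big(\ell(a+f)-a_+\big)-\Delta\Big).\tag{TBA}
\end{equation}
Note that $|\ell(a+f)-a_+|\le|f|+\log2$, and that $\mathcal F$ preserves the pointwise order.

\begin{proposition}\label{exist}~
\begin{enumerate}
\item If $\rho<2$, then \eqref{TBA} has a bounded continuous solution.
\item If $G$ is critical, $\Delta$ is integrable and $\mathcal I(a)>0$, then \eqref{TBA} has a continuous solution which is $o(|x|)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{exist}}

i) Take $\rho<\lambda<2$ and $\omega$ as in \eqref{omega}. Since $0<\ell'<1$ and $\int K=\frac12$, the map $\mathcal F$ is a contraction with constant $\lambda/2$ on the bounded continuous functions with norm $\sup_{x,n}|f_n(x)|/\omega_n$.

ii) Using $\ell(t)=t+\ell(-t)$, write
\[
\mathcal F(f)=K\star\big(Gf+G\nu(f)-\Delta\big),\qquad
\nu(f)=\ell(-a-f)-a_-=\log\big(e^{-a_-}+e^{-a_+-f}\big).
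\]
We always have $\nu(f)\le e^{-f}$. If $f\le0$ then $\nu(f)\ge0$, because in each component one of $a_+,a_-$ vanishes.

\medskip\noindent$\bullet$ \emph{A supersolution.}
Since $\mathcal I(a)>0$, there is $X>0$ with
\[
\int_{|x|\le X}v\cdot(\Delta+Ga_-)>\int_{|x|>X}v\cdot|\Delta| .
\]
So there is $\eta>0$ such that
\[
\phi=\frac{\eta\,w}{(1+|x|)^{3/2}}+\begin{cases}-\Delta-Ga_-,&|x|\le X,\\ |\Delta|,&|x|>X\end{cases}
\]
satisfies $\int v\cdot\phi=0$. For $|x|>X$ we have $-\operatorname{sgn}(x)J_\phi'(x)\ge2\eta(1+|x|)^{-1/2}$. Hence $f_\phi\ge(c\sqrt{|x|}-C)w$ for some $c>0$.

Put $\overline f=f_\phi+tw$. For large $t$ we have $\overline f\ge0$, and $\eta(1+|x|)^{-3/2}w$ dominates both $Ge^{-\overline f}$ on $\R$ and $G\ell(-a-\overline f)$ on $[-X,X]$. Thus $G\nu(\overline f)-\Delta\le\phi$ everywhere. Lemma~\ref{solve} gives $\mathcal F(\overline f)\le\overline f$.

\medskip\noindent$\bullet$ \emph{A subsolution.}
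Put $\psi=\eta'\,1_{[-1,1]}\,w-|\Delta|$, where $\eta'\ge0$ is fixed by $\int v\cdot\psi=0$. For $|x|>1$ we have $\operatorname{sgn}(x)J_\psi'(x)\ge0$, so $f_\psi$ is bounded above. For large $t$, the function $\underline f=f_\psi-tw$ is non-positive and satisfies $G\nu(\underline f)\ge\eta'w$ on $[-1,1]$. Thus $G\nu(\underline f)-\Delta\ge\psi$ everywhere, and $\mathcal F(\underline f)\ge\underline f$.

\medskip\noindent$\bullet$ \emph{Iteration.}
As $\underline f\le0\le\overline f$, the iterates $\mathcal F^j(\underline f)$ increase to a function $f$ between $\underline f$ and $\overline f$. It is $o(|x|)$. By dominated convergence it solves \eqref{TBA}, and so it is continuous.\qed

\subsection{Proof of Theorem~\ref{thmA}}\label{proofA}

\noindent$\bullet$ \emph{Existence.}
Let $f$ be a solution to \eqref{TBA} which is bounded or $o(|x|)$, and extend it to $\St$ by the integral. Then $\Re f$ obeys the same estimate on $\Sb$. For $h=a+f$, the boundary values of $2\Re h$ are
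\[
Ta+G\ell(h)-Ga_+-\Delta=G\ell(h).
\]
They are real analytic, so $h\in\A^N$ by Lemma~\ref{lin}\,i), and $h$ solves \eqref{logY}.

If $a$ is valid, then $\Delta=-Ga_-$ is bounded, and \eqref{TBA} reads $f=K\star G\log(e^{-a}+e^f)$. A bounded solution $f$ is Lipschitz continuous by \eqref{Kb}. Hence $\log(e^{-a}+e^f)$ is bounded and Lipschitz continuous, and $f\in\BA^N$ by Lemma~\ref{lin}\,ii).

\medskip\noindent$\bullet$ \emph{Uniqueness.}
Let $h,\tilde h$ solve \eqref{logY} within one of the stated classes. By Lemma~\ref{lin}\,iv),
\[
h-\tilde h=K\star G\big(\ell(h)-\ell(\tilde h)\big).
\]
Lemma~\ref{liou} applies to $u=|h-\tilde h|$ and $d=\max_n\ell'(\max(h_n,\tilde h_n))$, with $\kappa=2\gamma/\pi$ for part i). Thus $h=\tilde h$.

\medskip\noindent$\bullet$ \emph{Necessity.}
Let $h=a+f$ solve \eqref{logY}. Then
\begin{equation}\label{Tf}
Tf=G\big(\ell(a+f)-a_+\big)-\Delta .
\end{equation}
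If $\Re f$ is bounded on $\Sb$, it follows that $\Delta$ is bounded.

In part ii), let $\Re f=o(|x|)$. We may assume $\mathcal I(a)<\infty$, so that $v\cdot(Ta-Ga)$ is integrable. For $F=v\cdot f$, Lemma~\ref{lin}\,iv) gives
\[
F-2K\star F=K\star\big(2v\cdot\ell(-h)-v\cdot(Ta-Ga)\big).
\]
Lemma~\ref{flux} now yields the sum rule
\begin{equation}\label{sumrule}
\int_\R v\cdot(Ta-Ga)\,dx=2\int_\R v\cdot\ell(-h)\,dx>0 .
\end{equation}
This proves the theorem.\qed

\section{Unique solution with prescribed zeros and values}\label{secInt}

Fix $m\ge1$ and $x_1<\dots<x_{2m}$. Put
\[
W(z)=(-1)^m\prod_{j=1}^{2m}\sinh(z-x_j),\qquad V(x)=W(x\pm i\pi/2)=\prod_{j=1}^{2m}\cosh(x-x_j).
\]
Then $V$ is comparable to $e^{2m|x|}$, and $T(Wq)=V\,Tq$. On $\R$, the quotient
\[
\tau=W/V=(-1)^m\prod_j\tanh(x-x_j)
\]
satisfies $|\tau|<1$. The following proposition compares \eqref{Y} with the free system $G=0$. It holds for all $\rho$.

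\begin{proposition}\label{factor}
The formula $Y=Be^{Wq}$ gives a bijection between $\mathcal Y_m(G)$ and the pairs $(B,q)$ in which $B\in\mathcal Y_m(0)$ and $q:\R\to\R^N$ is a bounded continuous solution to
\begin{equation}\label{sub}
q=K\star\Big(V^{-1}G\,\ell(\log B+Wq)\Big).
\end{equation}
Here $q$ is extended to the strip by the integral.
\end{proposition}

The free system decouples into $N$ scalar equations, which are solved in Appendix~\ref{app}. Let $\mathcal P_m$ be the real span of the $e^{jz}$ with $j$ odd and $|j|<2m$.

\begin{lemma}\label{free}
Let $N=1$. The multisets of zeros of the functions in $\mathcal Y_m(0)$ are exactly the elements of $\mathcal D_m$. Two such functions have the same zeros if and only if their quotient is $e^p$ with $p\in\mathcal P_m$.
\end{lemma}

\subsection{Proof of Proposition~\ref{factor}}

Let $g:\R\to\R^N$ be bounded and real analytic, and let $q=K\star g$. By Lemma~\ref{lin}\,i), $q\in\A^N$ and $Tq=g$. Since $W$ is real on $\partial\St$ and $|W|+|W'|\le Ce^{2m|x|}$, we have $|\Im W|\le Ce^{2m|x|}\cos y$. Together with \eqref{Kb} and the boundedness of $\Re q$, this gives
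\begin{equation}\label{Wq}
|\Re(Wq)|\le Ce^{2m|x|}\ \text{ on }\Sb,\qquad T(Wq)=Vg .
\end{equation}

Given $Y\in\mathcal Y_m(G)$, take $g=V^{-1}G\log(1+Y)$. By \eqref{Wq}, $B=Ye^{-Wq}$ lies in $\mathcal Y_m(0)$, and \eqref{sub} holds. Conversely, given $(B,q)$, the function $g=V^{-1}G\ell(\log B+Wq)$ is bounded. So $q=K\star g$ is real analytic, and hence so is $g$. By \eqref{Wq}, $Be^{Wq}\in\mathcal Y_m(G)$. The two constructions are inverse to each other.\qed

\begin{corollary}\label{signs}
Let $Y=e^h\in\mathcal Y_m(G)$ be regular. Then $|h(z)|\le Ce^{2m|x|}$ on $\Sb$. Each $h_n$ either vanishes identically or has at most $2m$ distinct real zeros.
\end{corollary}

\begin{proof}
By Proposition~\ref{factor} and Lemma~\ref{free}, $h=p+Wq$ with $p\in\mathcal P_m^N$, $q=K\star g$ and $g=V^{-1}G\ell(h)\ge0$. By \eqref{Kb}, $q$ and $q'$ are bounded on $\R$, so $g$ is Lipschitz continuous. Hence $q\in\BA^N$, which gives the estimate.

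If $h_n$ has $2m$ distinct real zeros, choose them as the points $x_j$. Then $p_n$ vanishes at all $x_j$. But $e^{(2m-1)z}p_n$ is a polynomial of degree less than $2m$ in $e^{2z}$, so $p_n=0$. Thus $h_n=W\cdot(K\star g_n)$, and the second factor is either identically zero or positive on $\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

In Proposition~\ref{factor}, $Y$ and $B$ have the same zeros and the same values at the $x_j$. By Lemma~\ref{free} and polynomial interpolation in $e^{2z}$, these data parametrise $\mathcal Y_m(0)$ by $\mathcal D_m^N\times(\R^N_{>0})^{2m}$. So the map in the theorem is bijective if and only if \eqref{sub} has exactly one bounded continuous solution for each $B$.

\medskip\noindent$\bullet$ \emph{Uniqueness for $\rho\le2$.}
Two solutions satisfy $|q-\tilde q|\le K\star(|\tau|\,G|q-\tilde q|)$. They coincide by Lemma~\ref{liou}\,i).

\medskip\noindent$\bullet$ \emph{Existence.}
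Put $\theta=\sup\tau_+\le1$. If $m$ is odd, then $\tau\to-1$ at $\pm\infty$, and so $\theta<1$. In all cases for which existence is claimed we therefore have $\theta\rho<2$. Choose $\lambda>\rho$ with $\theta\lambda<2$, and $\omega$ as in \eqref{omega}. If $0\le q\le t\omega$, then
\[
0\le V^{-1}\ell(\log B+Wq)\le V^{-1}\log(1+B)+\theta q\le(C+\theta t)\,\omega ,
\]
with $C$ independent of $t$. Take $t$ so large that $\frac\lambda2(C+\theta t)\le t$. The right-hand side of \eqref{sub} then maps the closed convex set $\{q\in C(\R)^N:0\le q\le t\omega\}$ to itself. In the topology of locally uniform convergence this map is continuous, by dominated convergence. Its image is relatively compact by \eqref{Kb} and the Arzel\`a--Ascoli theorem. The Schauder--Tychonoff theorem gives a fixed point.

\medskip\noindent$\bullet$ \emph{Failure for $\rho>2$.}
Let $m$ be odd, and suppose that \eqref{sub} has a bounded solution for $B=1$. Let $v\ge0$ be a left eigenvector for $\rho$ and put $Q=v\cdot q$. Since $q\ge0$ and $\ell(t)>t_+$, we have $Q>\rho K\star(\tau_+Q)\ge0$.

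Fix $\theta'<1$ with $\theta'\rho>2$. For any $L>0$, if $x_2-x_1$ is large enough, then $\tau\ge\theta'$ on an interval $E\subset(x_1,x_2)$ of length $L$. Divide the inequality by $Q$, integrate over $E$, and symmetrise using $\xi+\xi^{-1}\ge2$:
\[
L\ge\theta'\rho\iint_{E\times E}K(x-t)\frac{Q(t)}{Q(x)}\,dt\,dx
\ge\theta'\rho\iint_{E\times E}K(x-t)\,dt\,dx
\ge\theta'\rho\Big(\frac L2-\int_\R|t|K(t)\,dt\Big).
\]
This is false for large $L$. For such points $x_j$ the map is not surjective.\qed

\section{Asymptotics of solutions of finite order}\label{secEnds}

The main step towards Theorem~\ref{thmB} is the following statement.

\begin{proposition}\label{hasend}
Let $\rho<2$ or let $G$ be critical. If $Y=e^h$ is a regular solution of finite order, there is a unique end $a$ with $h(x)=a(x)+o(x)$ as $x\to+\infty$.
\end{proposition}

We call a function \textsl{negligible} if it decays faster than every exponential as $|x|\to\infty$. We use the entire cut-off $\chi(z)=\pi^{-1/2}\int_{-\infty}^ze^{-t^2}dt$, for which $\chi(z)-1_{x>0}$ is negligible on $\Sb$. We also write $\widehat g(k)=\int_\R e^{-kx}g(x)\,dx$.

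\subsection{Growing sums}

\begin{lemma}\label{expand}
Let $h\in\A^N$ satisfy $|h(z)|\le Ce^{L|x|}$. Let $M$ be a real matrix such that $Th-Mh$ is bounded on $[0,\infty)$, and put $g=T(\chi h)-M\chi h$. Then
\[
\chi h=b+\Phi_M\star g\quad\text{on }\R,
\]
where $b$ is a growing sum with $Tb=Mb$.
\end{lemma}

\begin{proof}
Up to a negligible function, $g$ equals $1_{x>0}(Th-Mh)$. So $\widehat g$ is analytic for $\Re k>0$, and bounded on closed vertical strips there. For $\Re k>L$, Cauchy's theorem gives
\begin{equation}\label{laplace}
\widehat g(k)=\big(2\cos(\pi k/2)-M\big)\,\widehat{\chi h}(k).
\end{equation}
Thus $\chi h(x)=\frac1{2\pi i}\int e^{kx}R(k)\widehat g(k)\,dk$ along a vertical line far to the right which avoids the poles. Move this line to $\Re k=\varepsilon$. The new integral is $\Phi_M\star g$ by Fubini's theorem. The finitely many residues form a growing sum $b$, which is real by conjugation symmetry. Applying $T-M$ turns them into residues of the analytic function $e^{kx}\widehat g(k)$, so $Tb=Mb$.
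\end{proof}

The next lemma shows that a sign condition excludes oscillating leading terms. It holds for all $\rho$.

\begin{lemma}\label{lead}
Let $b$ be a growing sum with $Tb=G_Ib$. Suppose that for large $x$ we have $b_n\ge-Cx^2$ for $n\in I$, and $b_n\le Cx^2$ for $n\notin I$. Then each non-zero component satisfies
\[
b_n(x)\sim c_nx^{d_n}e^{\sigma_nx}\qquad(x\to+\infty)
\]
with $\sigma_n>0$, where $c_n>0$ for $n\in I$ and $c_n<0$ otherwise. If $G$ is irreducible, $I=\{1,\dots,N\}$ and $b\ne0$, then all components are non-zero.
\end{lemma}

\begin{proof}
For $b_n\ne0$ write $b_n=x^{d_n}e^{\sigma_nx}(A_n(x)+o(1))$, where $A_n=\sum_tA_n^te^{itx}$ is a non-zero real-valued finite sum over real frequencies. Call $(\sigma_n,d_n)$ the size of $b_n$, and order sizes lexicographically. By almost periodicity, $A_n\ge0$ for $n\in I$ and $A_n\le0$ otherwise. So the mean $A_n^0$ is positive for $n\in I$ and negative otherwise.

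In $Tb_n=\sum_{j\in I}G_{nj}b_j$, the means belonging to the largest size on the right cannot cancel. Moreover, $T$ does not increase size. Hence, if $j\in I$, $G_{nj}>0$ and $b_j\ne0$, then $b_n$ is non-zero and has at least the size of $b_j$. This proves the last assertion.

Now let $S$ be the set of indices of a given size $(\sigma,d)$. Comparing coefficients of $x^de^{(\sigma+it)x}$ gives
\[
2\cos\tfrac{\pi(\sigma+it)}2\ A_n^t=\sum_{j\in S\cap I}G_{nj}A_j^t\qquad(n\in S).
\]
Fix $t\ne0$, and let $\mu=\max_{n\in S}|A_n^t/A_n^0|$. At an index $n$ attaining the maximum, the equations for $t$ and for $0$ imply
\[
\mu\,\big|2\cos\tfrac{\pi(\sigma+it)}2\big|\,|A_n^0|\le\mu\sum_{j\in S\cap I}G_{nj}A_j^0=\mu\,\big|2\cos\tfrac{\pi\sigma}2\big|\,|A_n^0| .
\]
Since $|\cos(\xi+i\eta)|^2=\cos^2\xi+\sinh^2\eta$, this forces $\mu=0$. So each $A_n$ is constant.
\end{proof}

\subsection{Proof of Proposition~\ref{hasend}}

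A non-zero growing sum is not $O(x)$, which gives uniqueness.

By Corollary~\ref{signs} there is a set $I$ such that, for large $x$, we have $h_n\ge0$ for $n\in I$ and $h_n\le0$ otherwise. For such $x$,
\[
Th-G_Ih=G\ell(-|h|),
\]
which is bounded. By the estimate in the same corollary, Lemma~\ref{expand} applies with $M=G_I$.

If $G_I$ has spectral radius less than $2$, then $\Phi_M$ is integrable, and $h=b+O(1)$ as $x\to+\infty$. By Lemma~\ref{lead}, $b$ is an end.

Otherwise $G$ is critical and $I=\{1,\dots,N\}$. Case (c) of the Green's function gives
\[
h=b-\tfrac4{\pi^2}Jw+O(1),\qquad J=x_+\star(v\cdot g)=O(x^2).
\]
Up to a negligible function, $g$ equals $1_{x>0}\,G\ell(-h)\ge0$. Hence $J'(x)=\int_{-\infty}^xv\cdot g$ has a limit in $(-\infty,+\infty]$ as $x\to+\infty$. Lemma~\ref{lead} applies to $b$ and leaves two cases.
\begin{itemize}
\item If $b\ne0$, all components of $b$, and hence of $h$, tend to $+\infty$ exponentially. Then $g$ is integrable and the limit is finite.
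\item If $b=0$, then $J$ is bounded above, because $h\ge0$ for large $x$. So the limit is finite and non-positive.
\end{itemize}
Put $\alpha=-\frac4{\pi^2}\lim J'$. In both cases $a=b+\alpha zw$ is an end, and $h=a+o(x)$.\qed

\subsection{Proofs of Theorems~\ref{thmB} and \ref{thmD}}

\subsubsection*{Proof of Theorem~\ref{thmB}}

The ends exist by Proposition~\ref{hasend}, applied to $Y(z)$ and $Y(-z)$. Conversely, given two ends, put
\[
a(z)=\chi(z)\,a^{\rm R}(z)+\chi(-z)\,a^{\rm L}(-z).
\]
The defect of an end vanishes for large $x$, so the defect of $a$ is negligible.

We claim that a regular solution has finite order and satisfies \eqref{ends} if and only if $f=\log Y-a$ has real part $o(|x|)$ on $\Sb$. The ``if'' direction is clear. In the other direction, $f$ and $Tf$ are $o(|x|)$ on $\R$ by \eqref{Tf}. Lemma~\ref{lin}\,iv) gives $f=K\star Tf$, and the claim follows.

Theorem~\ref{thmA} now gives injectivity and part i). For part ii) it remains to compute $\mathcal I(a)$. If one of the ends is not non-negative, one of its components tends to $-\infty$ by Lemma~\ref{lead}. Then $\mathcal I(a)=\int v\cdot(\Delta+2a_-)=+\infty$.

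Suppose both ends are non-negative. The integrand of $\mathcal I(a)$ is the derivative of
\[
P(x)=\Big(\int_x^{x+i\pi/2}+\int_x^{x-i\pi/2}\Big)\,v\cdot a(z)\,dz .
\]
With $a^{\rm R}$ in place of $a$, this expression is constant, because $Ta^{\rm R}=Ga^{\rm R}$. It consists of $-\frac{\pi^2}4\alpha^{\rm R}$, coming from the linear term, and a growing sum, which must therefore vanish. Hence $P(+\infty)=-\frac{\pi^2}4\alpha^{\rm R}$. In the same way $P(-\infty)=\frac{\pi^2}4\alpha^{\rm L}$. Thus
\[
\mathcal I(a)=-\tfrac{\pi^2}4(\alpha^{\rm R}+\alpha^{\rm L}),
\]
which proves part ii).\qed

\subsubsection*{Proof of Theorem~\ref{thmD}}

In parts i) and ii), let $v\ge0$ be a left eigenvector of $G$ for $\rho$.

\medskip\noindent\emph{Part i).}
The derivation of \eqref{sumrule} does not use irreducibility. For valid $a$ its left-hand side is zero, a contradiction.

\medskip\noindent\emph{Part ii).}
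Suppose $Y=e^h$ has finite order and $h$ is bounded below on $[0,\infty)$. Put $H=v\cdot h$. Then $TH-\rho H=\rho\,v\cdot\ell(-h)$ is non-negative and bounded on $[0,\infty)$. By Corollary~\ref{signs} we can apply Lemma~\ref{expand} to $H$ with $N=1$ and $M=\rho$. Here $\Phi_M$ is bounded and decays exponentially at $-\infty$, so $H=b+O(x)$.

If $b\ne0$, Lemma~\ref{lead} shows that its leading exponent $\sigma$ is real. Then $2\cos(\pi\sigma/2)=\rho$, which is impossible. Thus $H=O(x)$, and by analytic continuation \eqref{laplace} holds for all $k>0$:
\[
\widehat g(k)=\big(2\cos(\pi k/2)-\rho\big)\,\widehat{\chi H}(k).
\]
Let $k\searrow0$. As $g$ is non-negative up to a negligible function, $\widehat g(k)$ stays bounded below. Since $\rho>2$, $\widehat{\chi H}(k)$ stays bounded above. Hence so does
\[
\widehat{T(\chi H)}(k)=2\cos(\pi k/2)\,\widehat{\chi H}(k).
\]
But $TH=\rho\,v\cdot\ell(h)\ge c>0$ on $[0,\infty)$, so the left-hand side is at least $c/k-C$. This is a contradiction.

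\medskip\noindent\emph{Part iii).}
Write $\rho=2\cosh(\pi\mu/2)$ with $\mu>0$, and let $Gw=\rho w$ with $w>0$. Define
\[
\vartheta(z)=\frac1{c_\Lambda}\int_0^ze^{-\Lambda\cosh4t}\,dt,\qquad c_\Lambda=\frac1{2\pi}\int_0^{2\pi}e^{-\Lambda\cos t}\,dt\ge1 .
\]
This function is entire and satisfies $\vartheta(z+i\pi/2)=\vartheta(z)+i\pi/2$. Fix $\Lambda$ so large that $|\mu\vartheta|\le1$ on $\R$. For $r>0$ put
\[
a(z)=r\cosh(4z)\cos\big(\mu\vartheta(z)\big)\,w .
\]
Then $Ta=Ga$. On $\R$ we have $a\ge\frac r2\cosh(4x)\,w$ and $|a'|\le Cr\cosh4x$, so $a$ is valid.

For $t\in[-1,1]$ consider the equation
\[
f=t\cos(\mu x)\,w+\Phi_G\star G\ell(-a-f)
\]
on the ball of continuous functions with $\|f\|_\infty\le2\|w\|_\infty$. There, $\ell(-a-f)$ and its derivative in $f$ are bounded in modulus by $Ce^{-a}$, with $C$ independent of $r$. The function $\Phi_G$ is bounded, and $\|e^{-a}\|_{L_1}\to0$ as $r\to\infty$. For large $r$ the right-hand side is therefore a contraction of the ball, for every $t$. Different values of $t$ have different fixed points.

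By \eqref{green} and $\rho K\star\cos\mu x=\cos\mu x$, each fixed point satisfies $f=K\star(Gf+G\ell(-a-f))$. This is \eqref{TBA}. The existence argument of Section~\ref{proofA}, which does not involve $\rho$, shows that $e^{a+f}$ is a regular solution with $f\in\BA^N$.\qed

\section{Discussion and outlook}\label{secOut}

\subsubsection*{a) Solutions of infinite order}

Finite order cannot be dropped from Theorem~\ref{thmB}. Take
\[
W=e^{-\Lambda\cosh2z},\qquad V=e^{\Lambda\cosh2x},\qquad p=\cosh z\,\cos(e^{2z}),
\]
so that $T(Wq)=V\,Tq$ and $Tp=0$. On $\R$ we have $W/V\le e^{-2\Lambda}$. For any $G$ and large $\Lambda$, equation \eqref{sub} with $B=e^p$ is thus solved by contraction on the bounded continuous functions. By Lemma~\ref{lin}\,i), $Y=e^{p+Wq}$ is a regular solution. Since $Wq\to0$ along $\R$, each $Y_n(x)$ has lower limit $0$ and upper limit $\infty$ as $x\to+\infty$, and $Y$ has no end.

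\subsubsection*{b) Excited states}

Prescribing zeros is proposed in \cite[Sec.\,5]{HR} as a first step towards excited states. Theorem~\ref{thmC} allows all finite conjugation-invariant configurations of non-real zeros, and the infinite ones in $\mathcal D_m$. We have not treated real zeros. Nor have we imposed the quantisation conditions needed for analytic continuation to a much wider strip.

\subsubsection*{c) Remaining cases}

For $\rho>2$, the existence proof in Section~\ref{secInt} still works if $m$ is odd and the $x_j$ are close enough together to make $\theta\rho<2$. So solutions of finite order exist for every non-negative $G$. We have not determined which asymptotics occur when $\rho>2$, or when $\rho=2$ and $G$ is reducible. In the latter case the solutions are nevertheless all given by Theorem~\ref{thmC}.

\appendix
\section{Appendix: proof of Lemma~\ref{free}}\label{app}

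We write zeros as $\zeta=\xi+i\eta$. Note that $\cos\eta$ is comparable to $\pi/2-|\eta|$.

\medskip\noindent$\bullet$ \emph{The zeros lie in $\mathcal D_m$.}
Let $B\in\mathcal Y_m(0)$. Then $|B|=1$ on $\partial\St$, so $B$ continues analytically across $\partial\St$ by reflection. Its multiset $D$ of zeros is finite in bounded sets, conjugation-invariant and disjoint from $\R$. Consider the continuous function
\[
\varphi(x)=\int_{-\pi/2}^{\pi/2}\log|B(x+iy)|\cos y\,dy .
\]
Both factors in the integrand vanish on $\partial\St$. Green's formula therefore gives $\varphi''-\varphi=2\pi\sum_{\zeta\in D}\cos\eta\ \delta_\xi$ as distributions. For $x\ge0$ it follows that
\[
\varphi(x)=c_1e^x+c_2e^{-x}+2\pi\sum_{\zeta\in D,\ 0<\xi<x}\cos\eta\,\sinh(x-\xi),
\]
and similarly for $x\le0$. The bound $\varphi(\pm(X+1))\le Ce^{2mX}$ now shows $D\in\mathcal D_m$.

\medskip\noindent$\bullet$ \emph{Functions with the same zeros.}
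The same formula gives $\varphi\ge-Ce^{|x|}$. With the upper bound on $\log|B|$ we obtain
\[
\int_{-\pi/2}^{\pi/2}\big|\log|B(x+iy)|\big|\cos y\,dy=O(e^{2m|x|}).
\]
If $\tilde B\in\mathcal Y_m(0)$ has the same zeros, then $p=\log(\tilde B/B)\in\A$ satisfies the hypotheses of Lemma~\ref{lin}\,iii) with $L=2m$. So $p\in\mathcal P_m$. Conversely, $Be^p\in\mathcal Y_m(0)$ for every $p\in\mathcal P_m$.

\medskip\noindent$\bullet$ \emph{Every $D\in\mathcal D_m$ occurs.}
For $\zeta\in D$ with $\xi\ge0$ and $\eta>0$, set
\[
E_\zeta(z)=\frac{\cosh(z-\xi)-\cos\eta}{\cosh(z-\xi)+\cos\eta}\ \exp\Bigg(4\sum_{\substack{0<j<2m\\ j\text{ odd}}}\frac{\cos j\eta}j\,e^{j(z-\xi)}\Bigg).
\]
This function is positive on $\R$ and has modulus $1$ on $\partial\St$. Its only zeros in $\Sb$ are simple zeros at $\zeta$ and $\bar\zeta$. The fraction has modulus at most $1$ on $\Sb$, and for $x<\xi$ its logarithm is $-4\sum_{j>0\text{ odd}}j^{-1}\cos(j\eta)\,e^{j(z-\xi)}$. Using $|\cos j\eta|\le j\cos\eta$ we find
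\begin{align*}
|\log E_\zeta(z)|&\le C\cos\eta\ e^{(2m+1)(x-\xi)}&&(x\le\xi-1),\\
\log|E_\zeta(z)|&\le C\cos\eta\ e^{(2m-1)(x-\xi)}&&(x\ge\xi-1),
\end{align*}
with $C$ depending only on $m$.

For an integer $k\ge0$, the sum of $\cos\eta$ over the zeros with $k\le\xi<k+1$ is at most $Ce^{2mk}$. By the first estimate, $\prod E_\zeta$ converges locally uniformly on $\Sb$ and has no further zeros. By both estimates, the $k$-th group of zeros contributes at most $Ce^{2mx-|x-k|}$ to the logarithm of its modulus. Summing over $k$ shows that the product lies in $\mathcal Y_m(0)$. The zeros with $\xi<0$ are treated in the same way after $z\mapsto-z$, and the two products together give the required function.\qed

\end{document}
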